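\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\jr}{\langle r\rangle}

\begin{document}

\title[Hyperfine structure in non-relativistic QED]{Hyperfine structure of the dressed hydrogen atom: ground state multiplicity and the 21-cm resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a free atom made of an electron and a nucleus of spin $I\ge\frac12$ in the standard model of non-relativistic QED, at small coupling and at any fixed velocity below the speed of light. We determine the exact multiplicity of the ground state. We prove that all the other hyperfine levels turn into resonances, and that the spectrum just above the ground state energy is purely absolutely continuous. The positions and widths of the resonances are computed to leading order. For hydrogen the widths are of eighth order in the coupling constant, and we obtain the decay law of the 21-cm line.
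\end{abstract}

\maketitle

\section{Introduction}

We study the bottom of the spectrum of a free hydrogen atom coupled to the quantized electromagnetic field. Let us first recall what Quantum Mechanics predicts. If the nucleus has spin $I$, the lowest eigenvalue of the Coulomb Hamiltonian has multiplicity $2(2I+1)$. The interaction of the two magnetic moments separates it into two \emph{hyperfine levels}, of total spin $I\pm\frac12$. For ordinary hydrogen these are a singlet and, at a small distance $\Delta$ above it, a triplet. A formal use of Fermi's golden rule shows that the triplet decays at the rate
\begin{equation}\label{eq:einstein}
\frac{\alpha\Delta^3}{3m_\el^2},
\end{equation}
where $\alpha$ is the fine-structure constant, $m_\el$ is the electron mass, $\hbar=c=1$, and the nucleus is taken to be heavy. The emitted photons form the \emph{21-cm line}.

In non-relativistic QED the two spins interact only through photons, so the same field has to produce both the splitting and the decay. The Hamiltonian is a direct integral of operators $H_g(P)$, where $P$ is the total momentum and $g=\alpha^{3/2}$. The number $E_g(P):=\inf\sigma(H_g(P))$ is an eigenvalue for small $g$ and $P$ \cite{AGG}; see also \cite{LMS1}. For $I=0$ it is twice degenerate \cite{LMS2}. For $I=\frac12$ and small $g\neq0$ and $P$, Amour and Faupin proved in \cite{AF1} that its multiplicity is less than $4$, and later in \cite{AF2} that it is simple. They remark in \cite{AF2}, without proof, that simplicity can be extended to all velocities below the speed of light.

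These results leave open what becomes of the triplet. In particular, they do not exclude that it persists as an embedded eigenvalue. Amour and Faupin conjectured in \cite{AF1} that it gives a very narrow resonance, and also that a splitting occurs for nuclei of spin $I\ge1$, such as the deuteron.

We prove both conjectures. For $I\ge1$ we assume that the nuclear magnetic moment is small compared with that of the electron, as it is in nature. For any velocity $v$ with $|v|<1$ and for small $g$, we obtain the following.
\begin{itemize}
\item The multiplicity of $E_g(P)$ is $2I$ or $2I+2$ at rest, according to the sign of the nuclear moment. As soon as $v\ne0$, it is $1$ for half-integer $I$ and $2$ for integer $I$.
\item The spectrum is purely absolutely continuous in an interval above $E_g(P)$ whose length does not depend on $g$.
\item Every excited hyperfine level is a resonance and decays exponentially, at a rate which we compute. For hydrogen at rest we recover \eqref{eq:einstein}.
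\end{itemize}

Resonances in non-relativistic QED have been constructed by renormalization group or multiscale methods in \cite{BFS,Si,BBP}, and for a moving atom in \cite{BFFS}; their dynamical meaning is studied in \cite{AFFS}. These works concern levels which are already separated at $g=0$, and whose widths are of order $g^2$. Here the separation is itself of order $g^2$, and the width is of order $g^8$. Absolute continuity above the ground state energy is proven in \cite{FGS,CFFS} for models without such a splitting. Hasler and Lange treat ground states whose degeneracy is lifted at second order \cite{HL1}, and ground states and resonances whose degeneracy is protected by a symmetry \cite{HL2}. For spins at fixed positions, the second order matrix governing the ground state is studied in \cite{AN}.

Our method uses neither a renormalization group nor an analytic ultraviolet cutoff. We show that the expansion of the self-energy in skeleton diagrams converges. As a formal device this expansion goes back to Dyson \cite{Dy}. For rigorous expansions in Wick pairings in related models see \cite{BHL,DS}, and for convergent cluster expansions see \cite{AH,DK}. We also use a variant of Sigal's generalized Pauli--Fierz transformation \cite{Si}. The second order spin matrix below is, for $I=\frac12$, essentially the one computed in \cite{AF1,AF2}.

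\section{Definition of the model and statement of the main result}

\subsection{Definition of the model}

The Hilbert space is $\mathbb{C}^2\otimes\mathbb{C}^{2I+1}\otimes\mathrm{L}^2(\mathbb{R}^3,\d r)\otimes\mathcal{H}_\ph$. Here $r$ is the relative position, and $\mathcal{H}_\ph$ is the symmetric Fock space over $\mathrm{L}^2(\mathbb{R}^3\times\{1,2\})$, with vacuum $\Omega$, field energy $H_\ph$ and field momentum $P_\ph$. We write $S^\el$, $S^\n$ for the spin operators, $p_r=-\i\nabla_r$, and $\Phi(h)=a^*(h)+a(h)$. The masses are $m_\el$ and $m_\n$, the total mass is $M$, and the reduced mass is $\mu$.

Write $k=\omega n$ with $\omega=|k|$, and let $\varepsilon^1(n),\varepsilon^2(n)$ be a real orthonormal basis of $n^\perp$. Fix $\Lambda>0$. The fields are $A(x)=\Phi(h^A(x))$ and $B(x)=\Phi(h^B(x))$, where
\[
h^A(x)=\frac{\mathbf{1}_{\omega\le\Lambda}}{2\pi\omega^{1/2}}\,\varepsilon^\lambda e^{-\i k\cdot x},\qquad h^B(x)=-\i k\wedge h^A(x).
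\]
With $g>0$ (its sign is irrelevant) and $\alpha:=g^{2/3}$, the Hamiltonian at total momentum $P$ is
\begin{align}
H_g(P)={}&\frac1{2m_\el}\Big(\frac{m_\el}{M}(P-\eta P_\ph)+p_r-gA(b_\el r)\Big)^2\notag\\
&+\frac1{2m_\n}\Big(\frac{m_\n}{M}(P-\eta P_\ph)-p_r+gA(b_\n r)\Big)^2\notag\\
&-\frac1{|r|}+H_\ph-\frac{g}{m_\el}S^\el\cdot B(b_\el r)+g\gamma\,S^\n\cdot B(b_\n r).\label{eq:H}
\end{align}
We allow any real parameters such that
\begin{equation}\label{eq:param}
\alpha\le\eta\le1,\qquad|b_\el|,|b_\n|\le\alpha .
\end{equation}
The operator of \cite{AF1,AF2} is the case $I=\frac12$, $\gamma=1/m_\n$, $\eta=1$, $b_\el=\alpha m_\el/M$, $b_\n=-\alpha m_\n/M$. If one decomposes the Hamiltonian in atomic units with respect to its conserved momentum $p_\el+p_\n+\alpha P_\ph$, one finds instead $\eta=\alpha$, $b_\el=\alpha m_\n/M$, $b_\n=-\alpha m_\el/M$. Both choices satisfy \eqref{eq:param}. Concerning the nucleus, we assume that $I\in\{\frac12,1,\frac32,\dots\}$ and that
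\begin{equation}\label{eq:hyp}
\text{either}\quad I=\tfrac12\ \text{ and }\ \gamma>0,\qquad\text{or}\quad0<m_\el|\gamma|<(2I+1)^{-2}.
\end{equation}

Let $e_0$ be the lowest eigenvalue of $H_r=p_r^2/2\mu-1/|r|$, and let $\phi_0\propto e^{-\mu|r|}$ be the normalized eigenfunction. We set
\[
v:=\eta P/M,\qquad\nu:=\eta^2/M,\qquad E_0(P):=e_0+P^2/2M.
\]
The vector $v$ is the velocity of the atom in units of the speed of light. If $|v|<1$, the ground states of the uncoupled operator are the vectors $y\otimes\phi_0\otimes\Omega$, with energy $E_0(P)$. We denote by $P_0$ the projection onto them, and identify operators on $\mathrm{Ran}\,P_0$ with spin matrices. For small $g$, \eqref{eq:H} is a closed semibounded form on the form domain of the uncoupled operator.

\subsection{The hyperfine matrix}

Let $\m:=S^\el/m_\el-\gamma S^\n$, and define
\begin{equation}\label{eq:h}
\h(v):=-\frac1{4\pi^2}\sum_{\lambda}\int_{|k|\le\Lambda}\frac{|k|\,(\m\cdot\varepsilon^\lambda)^2}{|k|-v\cdot k+\nu k^2/2}\,\d k.
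\end{equation}
Let $\beta_0<\beta_1<\cdots$ be the distinct eigenvalues of $\h(v)$, and $\Pi_0,\Pi_1,\dots$ its spectral projections. They are computed in Lemma \ref{lm:spin}. For a unit vector $y\in\mathrm{Ran}\,\Pi_a$, put
\begin{equation}\label{eq:Gamma}
\Gamma_a:=\frac1{4\pi}\sum_{b<a}(\beta_a-\beta_b)^3\sum_\lambda\int_{S^2}\frac{\|\Pi_b\,\m\cdot\varepsilon^\lambda(n)\,y\|^2}{(1-v\cdot n)^4}\,\d n.
\end{equation}
By the same lemma, $\Gamma_a$ does not depend on $y$, and $\Gamma_a>0$ for $a\ge1$.

\subsection{Main result}

With $\jr=(1+r^2)^{1/2}$, we introduce the unitary operator
\[
U:=e^{\i g\Phi(f)},\qquad f:=\frac{\mathbf{1}_{\omega\le\Lambda}}{2\pi\omega^{1/2}}\,\frac{\varepsilon^\lambda\cdot r}{1+\omega\jr},
\]
the sector $\mathcal{S}:=\{w\in\mathbb{C}:\Im w>|w|/2,\ |w|<g/4\}$, and the matrix
\begin{equation}\label{eq:G}
G(z):=P_0U^*\big[H_g(P)-E_0(P)-z\big]^{-1}UP_0.
\end{equation}

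\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp} and let $0<v_0<1$. There exist $g_c>0$ and $\delta>0$ such that the following holds for $0<g\le g_c$, $|v|\le v_0$, and all parameters satisfying \eqref{eq:param}.
\begin{itemize}
\item[(i)] The multiplicity of the ground state is
\[
\dim\mathrm{Ker}\,(H_g(P)-E_g(P))=\begin{cases}
2I&\text{if }P=0,\ \gamma>0,\\
2I+2&\text{if }P=0,\ \gamma<0,\\
1&\text{if }P\ne0,\ I\notin\mathbb{N},\\
2&\text{if }P\ne0,\ I\in\mathbb{N}.
\end{cases}
\]
\item[(ii)] The spectrum of $H_g(P)$ in $(E_g(P),E_g(P)+\delta)$ is purely absolutely continuous.
\item[(iii)] There are numbers $z_a=O(g^2)$, one for each $\beta_a$, such that $G$ extends analytically from the upper half-plane to $z_a+\mathcal{S}$, and $(z_a-z)G(z)$ has a limit $R_a=\Pi_a+O(\alpha)$ as $z\to z_a$ in this sector. We have $z_0=E_g(P)-E_0(P)$ and, for $a\ge1$,
\begin{equation}\label{eq:main}
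\Re z_a-z_0=g^2(\beta_a-\beta_0)(1+O(\alpha)),\qquad\Im z_a=-g^8\,\Gamma_a\,(1+O(\alpha)).
\end{equation}
\item[(iv)] If $\Psi=y\otimes\phi_0\otimes\Omega$ with $y\in\mathrm{Ran}\,\Pi_a$ and $\|y\|=1$, then
\[
\sup_{t\ge0}\big|(\Psi,e^{-\i t(H_g(P)-E_0(P))}\Psi)-e^{-\i tz_a}\big|=O(\alpha).
\]
\end{itemize}
All the constants depend only on $v_0$, $\Lambda$, $I$, $\gamma$ and the masses.
\end{theorem}

For the atom of \cite{AF1} at rest there is one resonance, the triplet, with
\[
\beta_1-\beta_0=\frac{4}{3\pi m_\el m_\n}\int_0^\Lambda\frac{\omega^2\,\d\omega}{1+\nu\omega/2},\qquad\Gamma_1=\frac{(\beta_1-\beta_0)^3}{6\mu^2}.
\]
The splitting $\Delta=\Re z_1-z_0$ depends on the cutoff. The decay rate is $2|\Im z_1|\sim g^2\Delta^3/3\mu^2$ for every cutoff, which is \eqref{eq:einstein} in atomic units, with $\mu$ in place of $m_\el$. We make no claim for large $g$, nor for $|v|\ge1$, where Cherenkov radiation is expected.

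Let us outline the proof. The Feshbach-Schur operator associated with $P_0$ is $G(z)^{-1}=-z-\Sigma(z)$, where $\Sigma$ is the self-energy. Away from the spectrum, $\Sigma$ is a sum of skeleton diagrams whose internal propagators are given by $G$ itself. The main point is that this sum converges, and has two derivatives of size $O(g^2)$, as long as each propagator is bounded by the inverse of the energy of the photons present. Conversely, the Lipschitz bound on $\Sigma$ gives back this bound on the propagators. We can therefore continue $\Sigma$ analytically up to the poles of $G$. The widths are then obtained from Taylor's formula at order four, starting at a point below the spectrum where $\Sigma$ is self-adjoint.

\subsection{Organization of the paper}

In Section \ref{section:Feshbach} we expand the Feshbach-Schur operator and continue it analytically. Theorem \ref{thm:main} is proven in Section \ref{section:proof}. Appendix \ref{section:estimates} contains two estimates on diagrams and the diagonalization of $\h(v)$.

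The letters $C,c$ denote positive constants with the dependence stated in the theorem, and $g_c$ is chosen after all of them. By rotation invariance we take $v=(0,0,s)$.

\section{The Feshbach-Schur operator}\label{section:Feshbach}

We begin by fixing some constants. Let $v_1:=(1+v_0)/2$, and choose $\theta\in(0,1]$ such that $c_0:=1-(1+\theta)v_1-\theta/M>0$. Put $\zeta:=1-\i\theta$ and $\mathcal{C}:=\{w:\Im w\ge-\theta|w|/4\}$. Since $\zeta\notin\mathcal{C}$, there is $c_\theta\in(0,1]$ such that
\begin{equation}\label{eq:cone}
|\zeta t-w|\ge c_\theta(t+|w|)\qquad(t\ge0,\ w\in\mathcal{C}).
\end{equation}
We set
\[
K_0:=\frac3{c_\theta},\qquad K:=\frac{2K_0}{c_0},\qquad\rho:=\min\Big(\frac\Lambda2,\frac1{24},\frac{Mc_0}{4K_0}\Big),
\]
and take $0<\delta\le c_0\rho/20$ small enough for Lemma \ref{lm:block} to hold.

\subsection{The transformed Hamiltonian}

Since $f$ is real, $U^*a_\lambda(k)U=a_\lambda(k)+\i gf$ and $U^*p_rU=p_r+g\Phi(\nabla_rf)$. The scalar terms which this produces in $P_\ph$ and $A$ vanish by the symmetry $k\to-k$. The one in $B$ vanishes because $\sum_\lambda(n\wedge\varepsilon^\lambda)(\varepsilon^\lambda\cdot r)=n\wedge r$ averages to zero under rotations about $r$. As $|\nabla_rf|+\omega|f|\le C\omega^{-1/2}$, the operators $U^{\pm1}$ preserve the form domain. We obtain $\tilde H:=U^*H_g(P)U-E_0(P)=\tilde H_0+W$, with
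\begin{align*}
\tilde H_0&=H_r-e_0+H_\ph-sP_{\ph,3}+\nu P_\ph^2/2,\\
W&=\sum_{j=\el,\n}\frac{g\,\pi_j\cdot\Phi(\varphi_j)+g\,\Phi(\varphi_j)\cdot\pi_j+g^2:\!\Phi(\varphi_j)^2\!:}{2m_j}+g\Phi(\varphi_0)+g^2V_1(r).
\end{align*}
Here $V_1$ is a scalar function with $|V_1|\le C$ and, the upper sign being that of the electron,
\begin{align*}
\pi_j&=\pm p_r-\eta\tfrac{m_j}{M}P_\ph,\qquad\varphi_j=\pm\big(\nabla_rf-h^A(b_jr)\big)-\i\eta\tfrac{m_j}{M}kf,\\
\varphi_0&=\i(\omega-sk_3)f+\tfrac s\eta\big(h^A_3(b_\n r)-h^A_3(b_\el r)\big)-\tfrac1{m_\el}S^\el\cdot h^B(b_\el r)+\gamma S^\n\cdot h^B(b_\n r).
\end{align*}

For fixed $n$, these functions and their adjoints extend analytically from $0<\omega\le\Lambda$ to $\Re\omega>0$, and to complex $s$. We have $|1+\omega\jr|\ge\max(1,|\omega|\jr)$ there, so that $|\nabla_rf-h^A(0)|+|\omega f|\le C|\omega|^{-1/2}\min(1,|\omega|\jr)$. Also, $g/\eta\le g^{1/3}$ and $|b_j|\le\eta$. Hence, for $|\omega|\le2\Lambda$ and $|s|\le1$, each $\varphi\in\{\varphi_0,\varphi_\el,\varphi_\n\}$ and each adjoint satisfies
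\begin{equation}\label{eq:leg}
g|\varphi|\le C\min\big(g^{1/3}|\omega|^{-1/2},\ g|\omega|^{1/2}\jr\big)\,e^{\alpha|\Im\omega|\jr}.
\end{equation}

By the usual bound $\|a(h)\psi\|\le\|\omega^{-1/2}h\|\|H_\ph^{1/2}\psi\|$, it follows that
\begin{equation}\label{eq:form}
\pm W\le Cg^{1/3}(\tilde H_0+1).
\end{equation}
The number of photons with $|k|>\Lambda$ is conserved. Where it is non-zero, \eqref{eq:form} gives $\tilde H\ge(1-v_0)\Lambda/2>4\delta$. We may therefore restrict the Fock space to $|k|\le\Lambda$, and we do so from now on.

\subsection{Diagrams}

For $q=(\xi,Q,s)\in\mathbb{C}\times\mathbb{C}^3\times\mathbb{C}$, let
\[
e(q):=\xi-sQ_3+\tfrac\nu2\,Q\cdot Q,\qquad\tau(q):=\Re e(q)-\tfrac\nu2|\Re Q|^2,\qquad L(q):=1+\Re e(q).
\]
We shall use the open sets
\begin{gather*}
\mathcal{D}:=\{q:|s|<v_1,\ |\Im Q|<1,\ \tau(q)>-5\delta\},\\
\mathcal{F}:=\{q\in\mathcal{D}:\tau(q)>\delta\},\qquad\mathcal{N}:=\{q\in\mathcal{D}:|\xi|+|Q|<7\rho\}.
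\end{gather*}
The spectral parameter $z$ corresponds to the point $q_{z,s}:=(-z,0,s)$.

A \emph{diagram} $D$ is a finite sequence of vertices, each with $0$, $1$ or $2$ ordered legs, together with the following data. The legs are paired into \emph{lines}, and no line joins a vertex to itself. Each segment between consecutive vertices is labelled \emph{ground} or \emph{excited}. The \emph{order} $N$ of $D$ is the number of legs plus twice the number of vertices without legs.

A line $l$ carries a polarization and a momentum $\omega_ln_l$, and it \emph{covers} the segments between its ends. For a segment $j$ we put
\[
\kappa_j:=\sum_{l\text{ covers }j}\omega_l(1,n_l,0),\qquad x_j:=\sum_{l\text{ covers }j}\omega_l.
\]
Given a spin matrix $G_j$ for each ground segment, let $I_D(q)$ be the expectation in $\phi_0$ of the ordered product of the following factors.
\begin{itemize}
\item A vertex gives the kernel of the part of $-W$ with that number of fields. The left end of a line is an annihilation and the right end a creation. The operator $P_\ph$ is replaced by the $Q$-component of $q+\kappa_j$, where $j$ is the segment on its side ($\kappa_j=0$ outside the diagram).
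\item An excited segment gives $[H_r-e_0+e(q+\kappa_j)]^{-1}\bar P_{\phi_0}$, and a ground segment gives $G_j\otimes P_{\phi_0}$. Here $P_{\phi_0}=1-\bar P_{\phi_0}$ is the projection onto $\phi_0$.
\end{itemize}
We write $\int I_D$ for the sum over the polarizations and the integral over the momenta.

Cutting all ground segments divides $D$ into \emph{blocks}. A \emph{piece} is a union of consecutive blocks; it is \emph{closed} if no line leaves it. We call $D$ \emph{irreducible} if every ground segment is covered by a line, and a \emph{skeleton} if it has no closed piece except $D$ itself.

Next we deform the energies. The deformation has to move soft photons off the real axis, while keeping the total imaginary part small, because of the exponential in \eqref{eq:leg}. Let $u(x)$ be equal to $1$ for $x\le\rho$, to $0$ for $x\ge2\rho$, and affine in between. Put
\[
u_l:=\max\{u(x_j):j\text{ a ground segment covered by }l\},\qquad\tilde\omega_l:=(1-\i\theta u_l)\omega_l,
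\]
with $\max\emptyset=0$. Let $\tilde\kappa_j$ be $\kappa_j$ with $\tilde\omega_l$ in place of $\omega_l$. The deformation has four properties.
\begin{itemize}
\item[(D1)] If $j$ is a ground segment and $x_j\le\rho$, then $\tilde\kappa_j=\zeta\kappa_j$.
\item[(D2)] The lines with $u_l\ne0$ which cover a given segment, or end in a given block, have total energy at most $4\rho$. Indeed, each of them covers the nearest ground segment with $x_j<2\rho$ on the left or the nearest one on the right, the given segment being included.
\item[(D3)] The Jacobian $\det(\partial\tilde\omega/\partial\omega)$ is bounded by $4^N$ almost everywhere. To see this, multiply the entry $(l,l')$ by $\omega_{l'}/\omega_l$, which does not change the determinant. Each row then has $\ell^1$-norm at most $2+\sup_xx|u'(x)|=4$.
\item[(D4)] If $q\in\mathcal{D}$ and $|\Im Q|<1/2$, then $q+\tilde\kappa_j\in\mathcal{D}$ and
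\begin{equation}\label{eq:mono}
\tau(q+\tilde\kappa_j)\ge\tau(q)+\big(1-(1+\theta)v_1-\nu\theta\big)x_j\ge\tau(q)+c_0x_j.
\end{equation}
This follows from (D2) and the definition of $\tau$. Without deformation it holds for all $q\in\mathcal{D}$.
\end{itemize}
Let $\tilde I_D(q)$ be $I_D(q)$ with $\tilde\omega_l$ in place of $\omega_l$, multiplied by $\det(\partial\tilde\omega/\partial\omega)\prod_l(\tilde\omega_l/\omega_l)^2$.

Finally, order all the legs from left to right. Let $x_l^-$ be the total energy of $l$ and of the lines passing over its left end, and define $x_l^+$ in the same way at its right end. We set
\[
\mathcal{M}_D:=\prod_l\frac1{\omega_l(1+x_l^-)^{1/2}(1+x_l^+)^{1/2}},\qquad x_*:=\min\big(\{1\}\cup\{x_j:j\text{ ground}\}\big),
\]
as well as $g_2:=g^2$, and $g_N:=g^{4+(N-4)/3}$ for $N\ge4$.

\subsection{The skeleton expansion}

The next lemma is the basic infrared estimate. The spare factor $x_*$ in \eqref{eq:key} is what will allow us to differentiate.

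\begin{lemma}\label{lm:key}
Let $D$ be a skeleton of order $N$, and let $q\in\mathcal{D}$ with $|\Im Q|<1/2$. Suppose that $L(q+\tilde\kappa_j)\|G_j\|\le C'/\min(1,x_j)$ for all ground segments. Then, with $C$ depending on $C'$,
\begin{equation}\label{eq:key}
\|\tilde I_D(q)\|\le C^Ng_N\,L(q)\,x_*\,\mathcal{M}_D.
\end{equation}
\end{lemma}

\begin{proof}
If there is no ground segment, this is Lemma \ref{lm:block}. Otherwise, say that a block is attached to a ground segment $j$ if it contains an end of a line covering $j$. Cutting $m\ge1$ ground segments gives $m+1$ pieces, none of which is closed. So at least $m+1$ blocks are attached to one or more of these $m$ segments.

List the ground segments, writing twice one for which $x_j$ is smallest. Any $m$ entries of the list have together at least $m$ attached blocks. By Hall's marriage theorem, we can assign an attached block to each entry, all these blocks being distinct. In the block assigned to $j$, mark a leg whose line $l$ covers $j$. Then $\omega_l\le C\min(1,x_j)$, and therefore
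\[
\prod_{\text{marked legs}}\omega_l\le C^Nx_*\prod_{j\text{ ground}}\min(1,x_j).
\]
Inserting this in Lemma \ref{lm:block} gives \eqref{eq:key}.
\end{proof}

In $\mathcal{F}$ ordinary perturbation theory applies. For $q\in\mathcal{F}$, let $\Sigma(q)$ be the sum of $\int I_D(q)$ over the irreducible diagrams, with the bare propagators $G_j=e(q+\kappa_j)^{-1}$. Let
\begin{equation}\label{eq:FG}
F(q):=e(q)-\Sigma(q),\qquad G(q):=F(q)^{-1}.
\end{equation}

\begin{lemma}\label{lm:far}
The functions $\Sigma$ and $G$ are analytic on $\mathcal{F}$, with $\|\Sigma\|\le Cg^2L$ and $\|G\|\le2/\Re e\le2/\tau$. For $s\in[-v_0,v_0]$ and $z<-\delta$, $G(q_{z,s})$ is the matrix \eqref{eq:G}. If $q\in\mathcal{F}$ and $|\Im Q|<1/2$, then
\begin{equation}\label{eq:skeleton}
\Sigma(q)=\sum_{D\ \mathrm{skeleton}}\int\tilde I_D(q),\qquad\text{with }G_j=G(q+\tilde\kappa_j).
\end{equation}
\end{lemma}

\begin{proof}
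On $\mathcal{F}$ we have $L\le C\Re e$. By Lemmata \ref{lm:block} and \ref{lm:count}, the sum of all diagrams with bare propagators converges absolutely and is $O(g^2L)$. This gives the analyticity and the bounds. Cutting a diagram at its uncovered ground segments, we get
\[
G=e^{-1}\sum_{m\ge0}(\Sigma e^{-1})^m=e^{-1}+e^{-2}\sum_{\text{all }D}\int I_D.
\]
For $z<-\delta$, the Neumann series of $[\tilde H_0+W-z]^{-1}$ converges by \eqref{eq:form}. By the pull-through formula and Wick's theorem, its compression to $\mathrm{Ran}\,P_0$ is the last expression at $q_{z,s}$.

In an irreducible diagram, a closed proper piece contains neither the first nor the last block. If two such pieces overlap or are adjacent, their union is again one. Replacing each maximal closed proper piece, with its two bordering segments, by one ground segment thus leaves a skeleton. Conversely, arbitrary diagrams inserted in the ground segments of a skeleton are the maximal closed proper pieces of the result. Summing over the insertions gives \eqref{eq:skeleton} without deformation.

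To deform, fix the $n_l$ and apply Stokes' theorem to the closed form $I_D\bigwedge_l\omega_l^2\d\omega_l$ and the Lipschitz homotopy $(1-\i t\theta u_l)\omega_l$, for $0\le t\le1$ and $\epsilon\le\omega_l\le\Lambda$. By (D4) and Lemma \ref{lm:block}, this form is holomorphic and bounded along the homotopy. A face $\omega_l=\Lambda$ contributes nothing, since $u_l=0$ on it. The faces $\omega_l=\epsilon$ contribute $O(\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Analytic continuation}

We now regard \eqref{eq:skeleton} as an equation for $\Sigma$. Let
\[
V:=\{\kappa=(x,k,0):k\in\mathbb{R}^3,\ |k|\le x\le\rho\}.
\]
As in \eqref{eq:mono}, $\tau(q+\zeta\kappa)\ge\tau(q)+c_0x$ for $q\in\mathcal{N}$ and $\kappa\in V$. For $q\in\mathcal{N}$ and a bounded Borel matrix function $X$ on $V$, put $G_{q,X}(\kappa):=[e(q+\zeta\kappa)-X(\kappa)]^{-1}$ and
\[
(T_qX)(\kappa):=\sum_{D\ \mathrm{skeleton}}\int\tilde I_D(q+\zeta\kappa),\qquad
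G_j=\begin{cases}G_{q,X}(\kappa+\kappa_j)&\text{if }x+x_j\le\rho,\\ G(q+\zeta\kappa+\tilde\kappa_j)&\text{otherwise.}\end{cases}
\]
In the second case the argument of $G$ has $\tau\ge c_0\rho-5\delta\ge15\delta$, so it lies in $\mathcal{F}$.

Suppose that $\|G_{q,X}(\kappa)\|$ and $\|G_{q,X'}(\kappa)\|$ are at most $4K/x$. Lemmata \ref{lm:key} and \ref{lm:count} give
\begin{equation}\label{eq:contraction}
\|T_qX\|_\infty\le Cg^2,\qquad\|T_qX-T_qX'\|_\infty\le Cg^2\|X-X'\|_\infty.
\end{equation}
For the second bound, change one propagator at a time and use $G_{q,X}-G_{q,X'}=G_{q,X}(X-X')G_{q,X'}$. The extra factor $4K/x_j$ is absorbed by $x_*$.

For $K\le K'\le4K$ and $d>0$, we say that $q\in\mathcal{N}$ is \emph{$(K',d)$-regular} if $T_q$ has a fixed point $X_q$ with
\[
\|G_{q,X_q}(\kappa)\|\le\frac{K'}{x+d}\qquad(\kappa\in V).
\]
This fixed point is unique by \eqref{eq:contraction}. We set $\Sigma(q):=X_q(0)$, and define $F(q)$ and $G(q)$ by \eqref{eq:FG}. By Lemma \ref{lm:far}, a point of $\mathcal{N}\cap\mathcal{F}$ is $(K,\delta)$-regular, with $X_q(\kappa)=\Sigma(q+\zeta\kappa)$. The two definitions of $\Sigma$ therefore agree.

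Let $\mathcal{N}_0$ be the set of points $q_{z,s}+\zeta\kappa$ with $|z|\le4\delta$, $s\in[-v_0,v_0]$ and $\kappa\in V$. The set $\mathcal{N}_0+\zeta V$ is at distance at least $c$ from the complement of $\mathcal{N}$.

\begin{lemma}\label{lm:regular}
\textup{(a)} Let $q$ be $(K',d)$-regular with $d\le\rho$, and let $\kappa'=(x',k',0)\in V$ be such that $q':=q+\zeta\kappa'\in\mathcal{N}$. Then $q'$ is $(K',d+x')$-regular, and $\Sigma(q')=X_q(\kappa')$.

\textup{(b)} Let $q\in\mathcal{N}_0$ be $(K',d)$-regular, with $K'\le2K$ and $d\le2\rho$. Then all $q'$ with $|q'-q|<cd$ are $(2K',d)$-regular. On this ball $\Sigma$ is analytic, and $\|\Sigma(q')-\Sigma(q)\|\le Cg^2|q'-q|$.
\end{lemma}

\begin{proof}
(a) Let $X'(\kappa):=X_q(\kappa'+\kappa)$ if $x'+x\le\rho$. If $x'+x>\rho$, then $\tau(q'+\zeta\kappa)\ge\frac34c_0(x'+x)$, so $q'+\zeta\kappa\in\mathcal{F}$, and we let $X'(\kappa):=\Sigma(q'+\zeta\kappa)$. The equation $X'(\kappa)=(T_{q'}X')(\kappa)$ is the equation for $X_q$ in the first case, and \eqref{eq:skeleton} in the second. The bound on $G_{q',X'}$ is the hypothesis in the first case. In the second it follows from $\|G\|\le2/\tau$ and $K\ge6/c_0$.

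(b) If $|q'-q|<cd$ and $\|X-X_q\|_\infty\le cd$, a Neumann series gives $\|G_{q',X}(\kappa)\|\le2K'/(x+d)$. If the propagators with $x+x_j\le\rho$ are held fixed, the sum defining $T_{q'}$ is analytic in $q'\in\mathcal{N}$ and is $O(g^2)$. Cauchy's estimate and the proof of \eqref{eq:contraction} therefore give
\[
\|T_{q'}X-X_q\|_\infty\le Cg^2\big(|q'-q|+\|X-X_q\|_\infty\big).
\]
So $T_{q'}$ is a contraction of the ball $\|X-X_q\|_\infty\le cd$. The iterates $T_{q'}^mX_q$ are analytic in $q'$ and converge uniformly to $X_{q'}$. The last inequality with $X=X_{q'}$ gives the Lipschitz bound.
\end{proof}

For $|z|\le4\delta$ and $s\in[-v_0,v_0]$, we call $(z,s)$ \emph{regular} if $q_{z,s}$ is $(2K,d)$-regular for some $d$. We write $\Sigma(z,s)$, or just $\Sigma(z)$, for $\Sigma(q_{z,s})$, and likewise for $F$ and $G$. By Lemma \ref{lm:regular}, formula \eqref{eq:skeleton} then holds in a neighborhood of $q_{z,s}+\zeta V$. We decompose it as
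\[
\Sigma=\Sigma_0+\Sigma_1+\Sigma_{\ge4}.
\]
Here $\Sigma_0$ is the sum of the two diagrams of order $2$ without ground segment, $\Sigma_1$ is the diagram with one line over one ground segment, and $\Sigma_{\ge4}$ contains the orders $N\ge4$.

\begin{lemma}\label{lm:derivatives}
Let $q_{z,s}$ be $(2K,d)$-regular with $d\le\rho$. On $q_{z,s}+\zeta V$, derivatives with respect to $q$ satisfy
\[
\|\partial^m\Sigma\|\le Cg^2,\quad\|\partial^m\Sigma_{\ge4}\|\le Cg^4\quad(0\le m\le2),\qquad\|\partial^4\Sigma_{\ge4}\|\le Cg^4/d.
\]
\end{lemma}

\begin{proof}
The case $m=0$ is as in \eqref{eq:contraction}. Let $q=q_{z,s}+\zeta\kappa$, and fix a skeleton and its momenta. Consider a ground segment $j$. If $x+x_j\le\rho$, then $q+\tilde\kappa_j$ is a $(2K,d+x_j)$-regular point of $\mathcal{N}_0$. Otherwise, by \eqref{eq:mono}, $q'+\tilde\kappa_j\in\mathcal{F}$ for $|q'-q|<c$. Hence, by Lemma \ref{lm:regular}(b), $\tilde I_D(q')$ is analytic and satisfies \eqref{eq:key} for $|q'-q|<c(d+x_*)$. For $1\le m\le4$, Cauchy's estimate gives
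\[
\|\partial^m\tilde I_D(q)\|\le C^Ng_N(d+x_*)^{1-m}\mathcal{M}_D.
\]
We conclude by Lemma \ref{lm:count}, since $\int_0^1(d+\omega)^{1-m}\omega\,\d\omega$ is at most $1$ for $m\le2$, and at most $1/d$ for $m=4$.
\end{proof}

The next lemma reduces the continuation to a condition on one matrix.

\begin{lemma}\label{lm:continuation}
Let $(z,s)$ be regular, and suppose that for some $d\in(0,\rho]$,
\begin{equation}\label{eq:criterion}
\big\|[F(z,s)+\zeta t]^{-1}\big\|\le\frac{K_0}{t+d}\qquad(t\ge0).
\end{equation}
Then $q_{z,s}$ is $(K,d)$-regular, and all $(z',s')$ within distance $cd$ of $(z,s)$ are regular. Consequently, regularity propagates along a path, up to and including its end, as long as \eqref{eq:criterion} holds with a fixed $d$ on the part already reached.
\end{lemma}

\begin{proof}
Let $\kappa\in V$ and $t:=x-sk_3\ge c_0x$. By Lemma \ref{lm:derivatives} and the choice of $\rho$,
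\[
\|F(q_{z,s}+\zeta\kappa)-F(z,s)-\zeta t\|\le\nu x^2+Cg^2x\le\frac{c_0x}{2K_0}.
\]
Thus $\|G(q_{z,s}+\zeta\kappa)\|\le2K_0/(c_0x+d)\le K/(x+d)$. The rest follows from Lemma \ref{lm:regular}(b).
\end{proof}

We finally show that $G$ controls the whole resolvent. Let $\mathcal{T}$ be the set of vectors $y\otimes\psi\otimes a^*(f_1)\cdots a^*(f_m)\Omega$, where $m\ge0$, $\psi\in\mathrm{C}_0^\infty(\mathbb{R}^3)$, and each $f_i$ is the product of $\omega^{1/2}$, a polynomial in $\omega$, and a bounded function of $(n,\lambda)$. This set is total.

\begin{lemma}\label{lm:sources}
Fix $s$. For $\Psi,\Psi'\in\mathcal{T}$ and $-4\delta<z<-\delta$,
\begin{equation}\label{eq:sources}
(\Psi',[\tilde H-z]^{-1}\Psi)=A_{\Psi',\Psi}(z)+B'_{\Psi'}(z)\,G(z)\,B_\Psi(z).
\end{equation}
The scalar $A_{\Psi',\Psi}$, the row $B'_{\Psi'}$ and the column $B_\Psi$ extend analytically to a neighborhood of the set of regular points, and are bounded on that set.
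\end{lemma}

\begin{proof}
Expand the left-hand side as in Lemma \ref{lm:far}, representing $\Psi'$ and $\Psi$ by two end vertices with one leg for each photon. The irreducible diagrams give $A_{\Psi',\Psi}$. Cutting the others at their first and last uncovered ground segments gives the second term, where $B'_{\Psi'}$ and $B_\Psi$ are sums of irreducible diagrams with one end vertex.

An end vertex has a fixed number of legs, at which the $x_l^\pm$ are bounded. Its kernel is compactly supported in $r$, and is $O(|\omega|^{1/2})$ in each leg. So Lemmata \ref{lm:block}, \ref{lm:count} and \ref{lm:key} hold for these diagrams, up to a prefactor which depends on $\Psi$, $\Psi'$ and $g$, but not on $N$. As in Lemma \ref{lm:far}, the three sums can be written as sums of deformed skeletons with the propagators $G(q_{z,s}+\tilde\kappa_j)$. As in Lemma \ref{lm:derivatives}, these converge uniformly near regular points, with a bound independent of $d$.
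\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

We take $0\le s\le v_0$ and set $E_*:=\inf\sigma(\tilde H)=E_g(P)-E_0(P)$. By \eqref{eq:form} and the trial state $y\otimes\phi_0\otimes\Omega$, we have $-\delta\le E_*\le Cg^2$. Let
\[
\mathcal{Z}:=\{z:|z|\le4\delta,\ \Im z\ge0\}\setminus[E_*,\infty),\qquad d(z):=\mathrm{dist}(z,[E_*,\infty)).
\]

\begin{lemma}\label{lm:physical}
For $z\in\mathcal{Z}$, the point $q_{z,s}$ is $(K,d(z))$-regular, and \eqref{eq:G}, \eqref{eq:sources} and \eqref{eq:criterion} hold, the last with $d=d(z)$.
\end{lemma}

\begin{proof}
Follow a path in $\mathcal{Z}$ from the regular point $-2\delta$. On the part reached, \eqref{eq:G} and \eqref{eq:sources} hold by analytic continuation. For a unit vector $y\in\mathrm{Ran}\,P_0$, let $\psi:=[\tilde H-z]^{-1}F(z)y$. Then $P_0\psi=y$, so that
\begin{equation}\label{eq:range}
(y,F(z)y)=(\psi,(\tilde H-z)\psi)=(E-z)\|\psi\|^2,\qquad\text{with }E\ge E_*,\ \|\psi\|\ge1.
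\end{equation}
By \eqref{eq:cone}, $|(y,(F(z)+\zeta t)y)|\ge c_\theta(t+d(z))$. This is \eqref{eq:criterion}, and Lemma \ref{lm:continuation} applies.
\end{proof}

By Lemma \ref{lm:derivatives}, $\Sigma$ extends continuously to the closure of $\mathcal{Z}$. We now extract its leading term.

\begin{lemma}\label{lm:second}
There is a scalar function $\varsigma(s)$, bounded with two derivatives, such that at all regular points with $|z|\le g$,
\[
\partial_s^m\big(\Sigma(z,s)+g^2\h(s)+g^2\varsigma(s)\big)=O(\alpha g^2)\qquad(0\le m\le2).
\]
\end{lemma}

\begin{proof}
The term $\Sigma_{\ge4}$ is handled by Lemma \ref{lm:derivatives}. The term $\Sigma_0$ is analytic and $O(g^2)$ on $\mathcal{N}$. The spins enter it only through $h^B(b_jr)$, and $\bar P_{\phi_0}h^B(b_jr)\phi_0=O(\alpha\omega^{3/2})$. So $\Sigma_0$ is scalar up to $O(\alpha g^2)$, and we may set $z=0$ in it with an error $O(g^3)$. Cauchy's estimate extends this to the derivatives.

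Consider a vertex of $\Sigma_1$. If $h^A(b_jr)$ is replaced by $h^A(0)$, then
\[
\sum_j\frac{\pi_j\cdot\varphi_j}{m_j}=\frac1\mu\,p_r\cdot\big(\nabla_rf-h^A(0)\big)+\i\nu\,P_\ph\cdot k\,f.
\]
This is odd under $r\to-r$, so its expectation in $\phi_0$ vanishes. The same is true in the reverse order, and for the first term of $\varphi_0$. The second term of $\varphi_0$ has expectation $O(\alpha^2\eta^{-1}|\omega|^{3/2})$, because its part linear in $r$ is odd. Hence the expectation of the creation vertex is $g\,\m\cdot h^B(0)+O(\alpha g|\omega|^{1/2})$, and similarly for annihilation. With $\m_\lambda:=\m\cdot(n\wedge\varepsilon^\lambda)$, we get
\begin{equation}\label{eq:Sigma1}
\Sigma_1(q)=\frac{g^2}{4\pi^2}\sum_\lambda\int_{S^2}\d n\int\big(\m_\lambda+O(\alpha)\big)\,G\big(q+\tilde\omega(1,n,0)\big)\,\big(\m_\lambda+O(\alpha)\big)\,\tilde\omega^3\,\d\tilde\omega.
\end{equation}
The contour is $\tilde\omega=(1-\i\theta u(\omega))\omega$, $0\le\omega\le\Lambda$. The terms $O(\alpha)$ are analytic in $s$ and independent of $\xi$.

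Let $q=q_{z,s'}$ with $|s'-s|<c\omega$, and $e^\flat:=\tilde\omega(1-s'n_3)+\nu\tilde\omega^2/2$. By Lemmata \ref{lm:far} and \ref{lm:regular}, the propagator in \eqref{eq:Sigma1} is $O(1/\omega)$, and its inverse is $e^\flat+O(g)$. It thus differs from $1/e^\flat$ by at most $C\min(\omega^{-1},g\omega^{-2})\le C\alpha\omega^{-5/3}$. Replace it by $1/e^\flat$, and drop the terms $O(\alpha)$. By Cauchy's estimate, the error and its first two $s$-derivatives are bounded by $C\alpha g^2\int_0^\Lambda\omega^{-2/3}\d\omega$. Moving the contour back to $[0,\Lambda]$, we are left with $-g^2\h(s)$.
\end{proof}

We now use the symmetries. Rotations and space inversion commute with $U$, fix $\phi_0\otimes\Omega$, and map $H_g(P)$ to the operator with the transformed momentum. Inversion acts trivially on the spins. Hence $\Sigma(z,s)$ commutes with $J_3:=S^\el_3+S^\n_3$ and with the spin rotation by $\pi$ about the first axis. Moreover, $\Sigma(z,0)$ commutes with all spin rotations, and $\partial_s\Sigma(z,0)=0$. These identities hold in $\mathcal{F}$. They extend to a regular point by continuation along $z-\zeta x$, $0\le x\le\rho$.

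By Lemma \ref{lm:spin}, on the subspace $J_3=m$ the matrix $\h(s)$ has at most two eigenvalues, which are simple and at distance at least $c$. We label them by $a=(\pm,|m|)$ and call the sign the \emph{branch}. At $s=0$ the labels of one branch merge into one eigenvalue. By Lemma \ref{lm:second} and perturbation theory on each subspace, at regular points with $|z|\le g$ we have
\begin{equation}\label{eq:diagonal}
F(z,s)=\sum_a\big(\sigma_a(z,s)-z\big)\Pi_a(z,s),
\end{equation}
with complementary projections $\Pi_a(z,s)=\Pi_a+O(\alpha)$, and
\begin{equation}\label{eq:sigma}
\partial_s^m\big(\sigma_a-g^2\beta_a-g^2\varsigma\big)=O(\alpha g^2),\quad\partial_z^m\sigma_a=O(g^2)\quad(m\le2),\qquad\partial_z\Pi_a=O(1).
\end{equation}
Also, $\sigma_a(z,0)$ depends only on the branch, and $\partial_s\sigma_a(z,0)=0$. By \eqref{eq:cone} and \eqref{eq:diagonal},
\begin{equation}\label{eq:criterion2}
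\text{\eqref{eq:criterion} holds if }\ z-\sigma_b(z,s)\in\mathcal{C}\ \text{ and }\ |z-\sigma_b(z,s)|\ge d\ \text{ for all }b.
\end{equation}

\begin{lemma}\label{lm:poles}
There are numbers $z_a=O(g^2)$ such that $z_a+\mathcal{S}$ consists of regular points, $\sigma_a(z)\to z_a$ as $z\to z_a$ in this sector, and
\begin{equation}\label{eq:differences}
z_a-z_b=g^2(\beta_a-\beta_b)(1+O(\alpha)).
\end{equation}
Moreover, $(z_a-z)G(z)$ tends to a matrix $R_a=\Pi_a+O(\alpha)$ with the same rank as $\Pi_a$.
\end{lemma}

\begin{proof}
\emph{Step 1: reaching $z_a$ from a suitable starting point.} Let $\mathcal{S}':=\{w:\Im w>|w|/3,\ |w|<g/2\}$. Suppose that $z^*=O(g^2)$ is regular, that $w^*:=z^*-\sigma_a(z^*)\in\mathcal{S}'$, and that, whenever $\beta_b\ne\beta_a$,
\begin{equation}\label{eq:start}
D_b:=\sigma_a(z^*)-\sigma_b(z^*)=g^2(\beta_a-\beta_b)(1+O(\alpha)),\qquad|w^*|\le C|D_b|.
\end{equation}
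Continue the local inverse $w\mapsto z(w)$ of $z\mapsto z-\sigma_a(z)$ along the segments of $\mathcal{S}'$ which start at $w^*$. As long as $z(w)$ is regular, $z'(w)=1+O(g^2)$ by \eqref{eq:sigma}. Hence $|z(w)|<g$ and, for $\beta_b\ne\beta_a$,
\begin{equation}\label{eq:descent}
z(w)-\sigma_b(z(w))=w+D_b+O\big(g^2(|w|+|D_b|)\big).
\end{equation}
Since $w\in\mathcal{S}'$ and $|\Im D_b|\le C\alpha|D_b|$, this number has modulus at least $c(|w|+|D_b|)$, and imaginary part at least $-C\alpha(|w|+|D_b|)$. So \eqref{eq:criterion2} applies with $d=c|w|$. By Lemma \ref{lm:continuation}, $z(w)$ extends to all of $\mathcal{S}'$, with regular values.

Let $z_a:=\lim_{w\to0}z(w)$. Then $z(w)=z_a+w(1+O(g^2))$, and the image of $\mathcal{S}'$ contains $z_a+\mathcal{S}$ by Rouch\'e's theorem. Furthermore,
\begin{equation}\label{eq:za}
z_a=\lim_{w\to0}\sigma_a(z(w))=\sigma_a(z^*)+O(g^2|w^*|).
\end{equation}
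By \eqref{eq:sigma}, $\partial_z\sigma_a$ and $\Pi_a(z)$ have limits at $z_a$. By \eqref{eq:diagonal} and \eqref{eq:descent}, $R_a=\Pi_a(z_a)/(1-\partial_z\sigma_a(z_a))$.

\emph{Step 2: the case $s=0$.} Take $z^*=\i C_1g^2$ with $C_1$ large. This point is regular by Lemma \ref{lm:physical}, and the other hypotheses of Step 1 follow from \eqref{eq:sigma}. We obtain one point $z_\pm$ for each branch.

\emph{Step 3: the case $s>0$.} The levels of one branch are at distances of order $g^2s^2$, so we need a starting point at that scale. For $a$ in the branch $\pm$, take $z^*=z_\pm+\i t$ with $t=C_2g^2s^2$. Then $(z^*,0)$ is regular. Let $s'$ increase from $0$ to $s$. As long as $(z^*,s')$ is regular,
\[
|\sigma_b(z^*,s')-\sigma_b(z^*,0)|\le Cg^2s^2\le t/4,
\]
if $C_2$ is large, because the first $s$-derivative vanishes at $0$. Put $D:=g^2(\beta_a(0)-\beta_b(0))\in\mathbb{R}$. By Step 1 at $s=0$, we obtain
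\[
|z^*-\sigma_b(z^*,s')-\i t-D|\le t/4+C\alpha(t+|D|).
\]
So \eqref{eq:criterion2} applies with $d=ct$. Hence $(z^*,s')$ is regular for all $s'\in[0,s]$. At $s'=s$ we have $w^*\in\mathcal{S}'$ and $|w^*|\le2t$.

If $b$ is in the same branch as $a$, Taylor's formula in $s$ and \eqref{eq:sigma} give $D_b=g^2(\beta_a-\beta_b)+O(\alpha g^2s^2)$. For $b\neq a$ we have $|\beta_a-\beta_b|\ge cs^2$, and \eqref{eq:start} follows. If $b$ is in the other branch, then $|\beta_a-\beta_b|\ge c$, and \eqref{eq:start} follows directly from \eqref{eq:sigma}. Thus Step 1 applies.

Finally, \eqref{eq:differences} follows from \eqref{eq:za}. Within one branch we use that $z^*$ is the same for all labels, together with \eqref{eq:start}. Between the two branches we use \eqref{eq:sigma}.
\end{proof}

Since $G$ is analytic in the upper half-plane, $\Im z_b\le0$. A point $z\in\mathcal{Z}$ with $|z|\le g$ can therefore be joined to $z_b$ by a regular path of length at most $3|z-z_b|$, which leaves $z_b$ vertically. Integrating \eqref{eq:sigma} along this path gives
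\begin{equation}\label{eq:fractions}
\sigma_b(z)=z_b+O(g^2|z-z_b|),\qquad G(z)=\sum_b\frac{R_b}{z_b-z}+O(1).
\end{equation}
The first relation extends to real $z$ by continuity.

\begin{lemma}\label{lm:ground}
We have $E_*=z_0$ and $\dim\mathrm{Ker}\,(\tilde H-E_*)=\mathrm{rank}\,\Pi_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:range}, $F(z)$ is positive definite for real $z<E_*$ in $\mathcal{Z}$. Suppose that $F(E_*)$ is invertible. Then \eqref{eq:criterion} holds with a fixed $d$ as $z\uparrow E_*$, so a disc around $E_*$ is regular. By Lemma \ref{lm:sources}, for each $\Psi\in\mathcal{T}$ the function $(\Psi,[\tilde H-z]^{-1}\Psi)$ extends analytically from $\mathcal{Z}$ to this disc. The extension is real to the left of $E_*$, hence on the whole real diameter. By Stone's formula this diameter contains no spectrum, which is a contradiction.

So $F(E_*)$ is non-negative and singular, and in particular $E_*=O(g^2)$. By \eqref{eq:fractions} its eigenvalues are $(z_b-E_*)(1+O(g^2))$. Hence $E_*=z_a$ for some $a$, and \eqref{eq:differences} forces $\beta_a=\beta_0$.

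Let $\mathbb{P}$ be the projection onto $\mathrm{Ker}\,(\tilde H-E_*)$. It is the strong limit of $(E_*-z)[\tilde H-z]^{-1}$ as $z\uparrow E_*$. Thus $P_0\mathbb{P}P_0=R_0$, and $\mathrm{rank}\,\mathbb{P}\ge\mathrm{rank}\,R_0$. On the other hand, for any finite family $\Psi_i\in\mathcal{T}$, \eqref{eq:sources} gives
\[
(\Psi_i,\mathbb{P}\Psi_j)=\lim_{z\uparrow E_*}B'_{\Psi_i}(z)R_0B_{\Psi_j}(z).
\]
This Gram matrix is a limit of matrices of rank at most $\mathrm{rank}\,R_0$. Since $\mathcal{T}$ is total, $\mathrm{rank}\,\mathbb{P}\le\mathrm{rank}\,R_0$.
\end{proof}

It remains to compute the widths.

\begin{theorem}\label{thm:width}
For $a\ge1$, we have $\Im z_a=-g^8\Gamma_a(1+O(\alpha))$.
\end{theorem}

\begin{proof}
Put $E:=\Re z_a$, $\Delta:=E-z_0>0$, and $z_b^\sharp:=z_0+g^2(\beta_b-\beta_0)$. We compare $\Sigma$ with
\[
\Sigma^\sharp(z):=\frac{g^2}{4\pi^2}\sum_{b,\lambda}\int_{S^2}\d n\int_0^\Lambda\frac{\m_\lambda\Pi_b\m_\lambda}{z_b^\sharp-z+\omega(1-sn_3)}\,\omega^3\,\d\omega.
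\]
For $z\in\mathcal{Z}$, the last integral can be moved to the contour of \eqref{eq:Sigma1}. Let $z\ne E$ lie on the upper half of the circle $|z-z_0|=\Delta$, and let $d:=d(z)$, so that $c|E-z|\le d\le\Delta$. We claim that
\begin{equation}\label{eq:fourth}
\big\|\partial_z^4(\Sigma-\Sigma^\sharp)(z)\big\|\le C\alpha g^2\Delta/d^2.
\end{equation}

Since $d\le\Delta\le Cg^2$, the right-hand side dominates both $g^2|\log d|$ and $g^4/d$. This takes care of $\Sigma_0$, of $\Sigma_{\ge4}$, and of the parts of $\Sigma_1$ and $\Sigma^\sharp$ with $\omega>\rho$.

Let $\omega\le\rho$, $t:=\omega(1-sn_3)$, and let $w$ be complex with $|w|\le c(d+\omega)$. By Lemmata \ref{lm:regular} and \ref{lm:derivatives},
\[
F\big(q_{z+w,s}+\zeta\omega(1,n,0)\big)=F(z)+\zeta t-w+O\big(\omega^2+g^2(d+\omega)\big).
\]
By Lemma \ref{lm:physical}, $\|[F(z)+\zeta t-w]^{-1}\|\le C/(d+\omega)$. By \eqref{eq:differences}, \eqref{eq:fractions} and \eqref{eq:cone},
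\[
|\sigma_b(z)-z_b^\sharp|\le C\alpha\big(|z_b^\sharp-z|+\Delta\big)\le C\alpha\frac\Delta d\,|z_b^\sharp-z+\zeta t-w|.
\]
Together with \eqref{eq:diagonal}, these three estimates give
\[
\Big\|G\big(q_{z+w,s}+\zeta\omega(1,n,0)\big)-\sum_b\frac{\Pi_b}{z_b^\sharp-z-w+\zeta t}\Big\|\le C+\frac{C\alpha\Delta}{d(d+\omega)}.
\]
The terms $O(\alpha)$ in \eqref{eq:Sigma1} give errors of at most the same size. By Cauchy's estimate in $w$, the contribution of $\omega\le\rho$ to \eqref{eq:fourth} is bounded by
\[
Cg^2\int_0^\rho\Big(1+\frac{\alpha\Delta}{d(d+\omega)}\Big)\frac{\omega^3\,\d\omega}{(d+\omega)^4}\le Cg^2\Big(|\log d|+\frac{\alpha\Delta}{d^2}\Big).
\]
This proves \eqref{eq:fourth}.

Apply Taylor's formula to $\Sigma-\Sigma^\sharp$ along the half-circle, from $z_0-\Delta$ to $E$. Both matrices are self-adjoint for real $z<z_0$, so the Taylor polynomial of degree three is self-adjoint at $E$. Therefore
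\[
\big\|\Im\Sigma(E)-\Im\Sigma^\sharp(E+\i0)\big\|\le C\int|E-z|^3\,\frac{\alpha g^2\Delta}{d(z)^2}\,|\d z|\le C\alpha g^2\Delta^3.
\]
A direct computation gives
\[
\Im\Sigma^\sharp(E+\i0)=\frac{g^2}{4\pi}\sum_{b,\lambda}(E-z_b^\sharp)_+^3\int_{S^2}\frac{\m_\lambda\Pi_b\m_\lambda}{(1-sn_3)^4}\,\d n=O(g^2\Delta^3),
\]
and $E-z_b^\sharp=g^2(\beta_a-\beta_b)+O(\alpha\Delta)$ by \eqref{eq:differences}.

A unit vector $y\in\mathrm{Ran}\,\Pi_a(E)$ lies within $O(\alpha)$ of $\mathrm{Ran}\,\Pi_a$, and $\sigma_a(E)=-(y,\Sigma(E)y)$. Hence
\[
\Im\sigma_a(E)=-g^8\Gamma_a+O(\alpha g^2\Delta^3)=-g^8\Gamma_a(1+O(\alpha)),
\]
where we used $\Gamma_a\ge c(\beta_a-\beta_0)^3$ from Lemma \ref{lm:spin}. Finally, $|\sigma_a(E)-z_a|\le Cg^2|\Im z_a|$ by \eqref{eq:fractions}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.} Part (i) follows from Lemmata \ref{lm:ground} and \ref{lm:spin}. Part (iii) follows from Lemmata \ref{lm:poles} and \ref{lm:ground} and Theorem \ref{thm:width}.

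To prove (ii), let $z\in\mathcal{Z}$ with $\Re z$ in a compact subset of $(E_*,4\delta)$. Then $G(z)$ is bounded. For $|z|\le g$ this follows from \eqref{eq:fractions}, since $\Im z_b<0$ for $b\ge1$. For $|z|\ge g$ it follows from $\Sigma=O(g^2)$. By \eqref{eq:sources} and Stone's formula, the spectral measure of each $\Psi\in\mathcal{T}$ has a locally bounded density on $(E_*,4\delta)$. As $\mathcal{T}$ is total, (ii) follows.

To prove (iv), we may replace $H_g(P)-E_0(P)$ by $\tilde H$, since $\|(U-1)\Psi\|=O(g)$. Let $\mu_\Psi$ be the spectral measure of $\tilde H$ for $\Psi$. Let $\mu_a$ be the Cauchy distribution with center $\Re z_a$ and half-width $|\Im z_a|$, which is a point mass if $a=0$. Fix $\chi\in\mathrm{C}_0^\infty((-1,1);[0,1])$ equal to $1$ near $0$. For $\Im w<0$, the Fourier transform of $(w-E)^{-1}$ is bounded uniformly in $w$, so
\[
\Big|\int\chi(E/g)\,e^{-\i tE}\,\frac{\d E}{w-E}\Big|\le C\qquad(t\in\mathbb{R}).
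\]
Stone's formula, \eqref{eq:fractions} and $(y,R_by)=\delta_{ab}+O(\alpha)$ now give, uniformly in $t$,
\[
\int\chi(E/g)e^{-\i tE}\,\d\mu_\Psi(E)=\int\chi(E/g)e^{-\i tE}\,\d\mu_a(E)+O(\alpha).
\]
We have $\int(1-\chi(E/g))\,\d\mu_a=O(\alpha)$. Taking $t=0$, we get the same bound for $\mu_\Psi$. We can thus remove $\chi$ on both sides, and $\int e^{-\i tE}\d\mu_a=e^{-\i tz_a}$ for $t\ge0$. \qed

\appendix

\section{}\label{section:estimates}

We prove here the three lemmata used above. The first one bounds the integrand of a diagram.

\begin{lemma}\label{lm:block}
Let $\delta$ be small enough, depending only on the masses. Let $D$ be a diagram of order $N$ with at most one marked leg in each block. For $q\in\mathcal{D}$ with $|\Im Q|<1/2$,
\[
\|\tilde I_D(q)\|\le C^Ng_N\,L(q)\,\mathcal{M}_D\prod_{\text{marked legs}}\omega_l\prod_{j\text{ ground}}L(q+\tilde\kappa_j)\|G_j\|.
\]
This remains true if $\theta$ is replaced by $t\theta$, $0\le t\le1$. For $t=0$ it holds for all $q\in\mathcal{D}$.
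\end{lemma}

\begin{proof}
For $q'\in\mathcal{D}$ and $0\le a\le a_0$, define
\[
\|\psi\|_{\pm,q',a}:=\big\|(p_r^2+L(q'))^{\pm1/2}e^{a\jr}\psi\big\|.
\]
We first treat the excited segments by the argument of Combes and Thomas \cite{CT}. We have $H_r-e_0+P_{\phi_0}\ge c(p_r^2+1)$, and conjugation by $e^{a\jr}$ changes the real part of this operator by $O(a)$. Since $\Re e(q')>-5\delta$, for small $a_0$ and $\delta$ we get
\[
\Re\,e^{a\jr}\big(H_r-e_0+P_{\phi_0}+e(q')\big)e^{-a\jr}\ge c\big(p_r^2+L(q')\big).
\]
The projection $P_{\phi_0}$ is uniformly bounded in all these norms. So the factor of an excited segment is bounded by $C$ from the norm $(-,q',a)$ to the norm $(+,q',a)$.

Consider now a vertex. Since $\eta|Q'|\le CL(q')^{1/2}$, the operator $\pi_j$ is bounded from $(+,q',a)$ to $e^{-a\jr}\mathrm{L}^2$, and from that space to $(-,q',a)$. The identity has norm at most $L(q')^{-1/2}$ in both cases. By (D4), on a segment next to an end of $l$ we have $L(q')\ge c(1+x_l^\pm)$. Suppose that the functions $g\varphi$ of each leg are bounded by $Ae^{a'\jr}$, where $A$ and $a'$ depend on the leg. The vertex then maps a $+$ norm to a $-$ norm, with bound $C\prod_{\text{legs}}A(1+x_l^\pm)^{-1/2}$, and it lowers $a$ by the sum of the $a'$. A vertex without legs is bounded by $Cg^2$.

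We use the second bound of \eqref{eq:leg} for the marked legs and for the first four legs of $D$, with $\jr\le Ce^{a_0\jr/10}$. We use the first bound for the other legs. By (D2), the total loss in $a$ within a block is at most $a_0/2+4\rho\alpha<a_0$. A block starts on the right with $\|\phi_0\|_{+,q',a_0}\le CL(q')^{1/2}$, and ends on the left with $|(\phi_0,\psi)|\le CL(q'')^{1/2}\|\psi\|_{-,q'',a}$. Multiplying all these bounds and using (D3), we obtain the lemma.
\end{proof}

The number of pairings grows factorially with $N$. The next lemma shows that $\mathcal{M}_D$ compensates for this.

\begin{lemma}\label{lm:count}
The sum of $\int\mathcal{M}_D$ over all diagrams of order $N$ is at most $C^N$. If $\psi$ is positive and non-increasing on $(0,1]$, then
\[
\sum_{D\ \mathrm{skeleton\ of\ order}\ N}\int\psi(x_*)\,\mathcal{M}_D\le C^N\int_0^1\psi(\omega)\,\omega\,\d\omega.
\]
\end{lemma}

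\begin{proof}
There are at most $C^N$ choices of the vertices, of the labels of the segments, and of the set of legs which are left ends. Fix these, and number the lines by their left ends. We may assume that there is at least one line. For a skeleton, $\psi(x_*)\le\sum_{l_0}\psi(\min(1,\omega_{l_0}))$. By the arithmetic-geometric mean inequality and left-right symmetry, we may replace $(1+x_l^-)^{1/2}(1+x_l^+)^{1/2}$ by $1+x_l^+$. Since $\d k=\omega^2\d\omega\,\d n$, both claims follow if, for fixed energies and fixed $l_0$,
\[
\sum_{\text{pairings}}\ \frac1{1+x_{l_0}^+}\prod_{l\ne l_0}\frac{\omega_l}{1+x_l^+}\le1.
\]
A pairing is built from left to right by choosing, at each right end, which of the open lines ends there. If $x$ is the total energy of the open lines, the choice $l$ has weight $\omega_l/(1+x)$ for $l\ne l_0$, and $1/(1+x)$ for $l=l_0$. At each step these weights add up to at most $1$, which proves the inequality.
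\end{proof}

We end with the hyperfine matrix. Let $J:=I+\frac12$ and $0\le s\le v_0$.

\begin{lemma}\label{lm:spin}
Assume \eqref{eq:hyp}. On the subspace $J_3=m$, the matrix $\h(s)$ has two simple eigenvalues $\beta_{\pm,|m|}$ if $|m|<J$, and one eigenvalue $\beta_{+,J}$ if $|m|=J$. They are smooth even functions of $s$, with the following properties.
\begin{itemize}
\item[(a)] The two branches are at distance at least $c$. The branch $-$ is the lower one if $\gamma>0$, and the upper one if $\gamma<0$.
\item[(b)] Within a branch, $cs^2\le|\beta_a-\beta_b|\le Cs^2$ for $a\ne b$. For $s>0$, the lower branch is increasing in $|m|$.
\item[(c)] The number $\Gamma_a$ does not depend on $y$, and $\Gamma_a\ge c(\beta_a-\beta_0)^3$.
\end{itemize}
In particular, $\mathrm{rank}\,\Pi_0$ is the number given in Theorem \ref{thm:main}\textup{(i)}.
\end{lemma}

\begin{proof}
Integrating over the azimuth in \eqref{eq:h} gives $\h=-t_\perp(\m_1^2+\m_2^2)-t_\parallel\m_3^2$, where
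\[
t_\perp=\frac1{8\pi^2}\int_{\omega\le\Lambda}\frac{(1+n_3^2)\,\d k}{1-sn_3+\nu\omega/2},\qquad t_\parallel=\frac1{4\pi^2}\int_{\omega\le\Lambda}\frac{(1-n_3^2)\,\d k}{1-sn_3+\nu\omega/2}.
\]
Expand $t_\perp-t_\parallel$ in powers of $s$. The integral $\int_{-1}^1(3x^2-1)x^j\d x$ vanishes for $j=0$ and for odd $j$, and is positive otherwise. Hence $u:=1-t_\parallel/t_\perp$ satisfies $cs^2\le u\le Cs^2$ and $u<1$.

Put $\varkappa:=m_\el\gamma$ and $p:=1-(1+\varkappa)u$. For $|m|<J$, use the basis $|\frac12,m-\frac12\rangle$, $|{-\frac12},m+\frac12\rangle$. Up to a scalar independent of $m$, we find
\[
\frac{m_\el}{\gamma t_\perp}\,\h=u\varkappa m^2+\begin{pmatrix}pm&\sqrt{J^2-m^2}\\ \sqrt{J^2-m^2}&-pm\end{pmatrix}.
\]
In this normalization the eigenvalues are
\[
\ell_{\pm,|m|}=u\varkappa m^2\pm\sqrt{J^2-(1-p^2)m^2}\quad(|m|<J),\qquad\ell_{+,J}=u\varkappa J^2+pJ.
\]
For $I=\frac12$ they are $-1$, $1$ and $1-u$, which gives (a) and (b).

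Suppose that $|\varkappa|<1/(4J^2)$. Then $-\varkappa\le p\le1$, and $1-p^2\ge(1-\varkappa^2)u$. So the derivative of the square root with respect to $m^2$ is at most $-15u/(32J)$, whereas $u|\varkappa|\le u/(4J)$. Since $pJ\le|p|J$, this gives (b). The gap between the branches is
\[
\ell_{+,J}-\ell_{-,J-1}\ge\sqrt{2J-1}-3J|\varkappa|\ge\tfrac14,
\]
which gives (a). The branches $-$ and $+$ have dimensions $2I$ and $2I+2$, and the smallest $|m|$ is $0$ or $\frac12$. This determines $\mathrm{rank}\,\Pi_0$.

The quadratic form in \eqref{eq:Gamma} is invariant under the spin rotations which preserve $\{v,-v\}$. These act irreducibly on $\mathrm{Ran}\,\Pi_a$, so $\Gamma_a$ does not depend on $y$. The angular integral is at least $c\sum_i\|\Pi_b\m_iy\|^2$. To prove (c), it therefore suffices to find a matrix element of $\m_3$ or of $\m_-=\m_1-\i\m_2$, of modulus at least $c$, from the level $a$ to a level $b$ with $\beta_a-\beta_b\ge c(\beta_a-\beta_0)$.

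For $I=\frac12$ and $\gamma>0$, the lowest level is the singlet, and $\sum_i\|\Pi_0\m_iy\|^2=(m_\el^{-1}+\gamma)^2/4$ for every unit triplet vector $y$.

In the other case, the product of the two components of a unit eigenvector of the above matrix has modulus at least $\sqrt{J^2-m^2}/(2J)\ge1/(2\sqrt J)$. So each component has modulus at least $1/(2\sqrt J)$. If $a$ is in the upper branch and $|m|<J$, we use $\m_3$ and the lower level with the same $m$. The matrix element has modulus at least $(1+\varkappa)/(2m_\el\sqrt J)$. For the remaining levels we may take $m\ge1$, and we use $\m_-$ and the level $m-1$ of the lower branch. The matrix element of $S_-^\el$ is a product of two components, so its modulus is at least $1/(4J)$. Since $\|S_-^\n\|\le J$, that of $m_\el\m_-$ has modulus at least $1/(4J)-|\varkappa|J>0$. By (a) and (b), these choices prove (c).
\end{proof}

\end{document}
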